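\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Non-singular $\Z^d$-actions: the ergodic theorem over convex sets and the Besicovitch property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the non-singular ergodic theorem for $\Z^d$-actions holds along an exhausting sequence of convex sets if and only if the sequence has the weak Besicovitch property, or equivalently satisfies the maximal inequality. No symmetry, monotonicity or doubling is assumed. This gives exact criteria for rectangles and for anisotropic $\ell^p$ balls. We also show that without convexity there is no Borel criterion for the theorem to hold.
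\end{abstract}

\section{Introduction}

Let $G=\Z^d$ act non-singularly on a standard probability space $(X,\mu)$. All our actions are ergodic, but they need not be free or conservative. Write $\omega_g=d(\mu\circ g)/d\mu$ and $\hat g\phi(x)=\phi(gx)\omega_g(x)$, and for a finite set $A\subset G$ put $S_A\phi=\sum_{g\in A}\hat g\phi$.

A \emph{summing sequence} is a sequence of finite sets $B_n\subset G$ containing $0$, such that each $g\in G$ lies in all but finitely many of them. The sets need not be nested. We call the sequence \emph{good} if the ergodic theorem holds along it, that is, if for every action and every $\phi\in L^1$
$$R_n\phi=\frac{S_{B_n}\phi}{S_{B_n}1}\longrightarrow\int\phi\,d\mu\qquad\text{almost everywhere.}$$
Nothing is lost by asking that the $B_n$ exhaust $G$, since the action of $G$ on itself forces this.

For $d=1$ the intervals $[-n,n]$ are good, by the theorems of Hopf and Hurewicz. For $d>1$ Brunel and Krengel found a counterexample over the cubes $[0,n]^d$, see \cite{Kr}. Feldman \cite{Fe} treated $[-n,n]^d$ when the generators act conservatively, and Hochman \cite{H1} proved the theorem for free actions and balls of any norm. Dooley and Jarrett \cite{DJ} adapted Hochman's method to the balls of rectangular metrics, which are increasing symmetric rectangles whose sides may grow at different rates. There are related results for the Heisenberg groups \cite{Ja} and for certain equivalence relations \cite{BN}.

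These results all rely on a form of the Besicovitch property, and Hochman showed that some such property is needed. For symmetric increasing sequences it is equivalent to the maximal inequality \cite{H1}. If a symmetric sequence is good, then it holds for $B_n+K$ for some finite set $K$ \cite{H2}. The proofs of convergence in \cite{H1,DJ} also use a doubling condition and the finiteness of a `coarse dimension', which is checked separately for each shape. Dooley and Jarrett ask exactly what is required of a summing sequence, and suggest that norms and rectangles may be instances of one theorem. We answer their question for convex sets. Distances below are Euclidean.

\begin{defn}
Let $t\ge0$. Sets $c_j+B_{n_j}$ with \emph{centres} $c_j\in G$, $1\le j\le k$, form a \emph{$t$-family} of size $k$ if they have a common point and $\dist(c_i,c_j+B_{n_j})>t$ whenever $i\ne j$. The sequence $(B_n)$ is \emph{Besicovitch} if its $0$-families have bounded size. It is \emph{coarsely Besicovitch} if for some $t$ its $t$-families have bounded size.
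\end{defn}

The first of these is usually called the weak Besicovitch property. For symmetric increasing sequences it is equivalent to the covering property of \cite{H1,DJ}, see \cite[Section 2.1]{H2}. We say that $(B_n)$ is \emph{convex} if each $B_n$ is the set of lattice points in a convex subset of $\R^d$.

\begin{theorem}\label{main}
For a convex summing sequence in $\Z^d$ the following are equivalent.
\begin{enumerate}[\normalfont (i)]
\item The sequence is good.
\item The sequence is Besicovitch.
\item There is $C$ such that $\mu(\sup_n|R_n\phi|>\lambda)\le C\|\phi\|_1/\lambda$ for every action, every $\phi\in L^1$ and every $\lambda>0$.
\end{enumerate}
\end{theorem}

The main point is that (ii) implies (i) with no further hypothesis. The first part of the following corollary contains Hochman's theorem for $\Z^d$, and the second turns the theorem of Dooley and Jarrett into an equivalence. We write $U_r$ for the closed ball of radius $r$ about $0$ in $\R^d$.

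\begin{cor}\label{examples}
\begin{enumerate}[\normalfont (a)]
\item Let $P_n$ be convex sets with $U_{r_n}\subseteq P_n\subseteq U_{\Lambda r_n}$, where $\Lambda$ is fixed and $r_n\to\infty$. Then $B_n=P_n\cap G$ is good.
\item Let $B_n=\prod_{l=1}^d[-s_l(n),s_l(n)]\cap G$, where the $s_l(n)$ are any positive integers tending to infinity with $n$. Then $(B_n)$ is good if and only if there is $k$ such that among any $k$ of the rectangles, one lies inside the dilate by $2$ of another.
\item Let $p\ge1$ and $a_1,\dots,a_d>0$. Then $B_n=\{g\in G:\sum_l|g_l/n^{a_l}|^p<1\}$ is good if and only if $p\ge\max_l a_l/\min_l a_l$.
\end{enumerate}
\end{cor}

For instance, the ergodic theorem holds over ellipses with semi-axes $n$ and $n^2$. It fails over ellipses with semi-axes $n$ and $n^3$, although it holds over the rectangles circumscribing them.

The application made in \cite{DJ} extends accordingly. The lower critical dimension is the supremum of those $s$ for which $\liminf_n|B_n|^{-s}S_{B_n}1>0$ almost everywhere, and the upper one is the infimum of those $s$ for which $|B_n|^{-s}S_{B_n}1\to0$ almost everywhere.

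\begin{cor}\label{cd}
The critical dimensions with respect to any convex Besicovitch summing sequence are invariants of non-singular isomorphism.
\end{cor}

Theorem \ref{main} rests on a criterion which does not involve convexity. It replaces Hochman's coarse dimension by a condition on limits of the summing sets.

\begin{defn}
A \emph{horoball} is a non-empty set $H\subseteq G$ together with a sequence of \emph{centres} $c_m\in G$, such that $c_m+B_{n_m}\to H$ pointwise for some $n_m\to\infty$. It is \emph{proper} if $H\ne G$. Proper horoballs $H_1,\dots,H_L$ form a \emph{chain} of length $L$ if, whenever $j<i$, the centres of $H_i$ stay within a bounded distance of $G\setminus H_j$.
\end{defn}

\begin{theorem}\label{general}
Let $(B_n)$ be any summing sequence.
\begin{enumerate}[\normalfont (a)]
\item If it is coarsely Besicovitch and its chains have bounded length, then it is good.
\item If it is good, then it is coarsely Besicovitch.
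\end{enumerate}
\end{theorem}

Part (b) is essentially Hochman's result from \cite{H2}; we include a short proof which does not use symmetry. One might hope that in general the Besicovitch property characterises good sequences once F{\o}lner and doubling conditions are added. In fact no Borel condition does so. Here sequences are points of the countable power of the discrete space of finite subsets of $G$.

\begin{theorem}\label{nonborel}
For every $d\ge1$ there is a continuous map $T\mapsto(B_n^T)$ from trees on $\N$ to summing sequences in $\Z^d$ with the following properties. Each $(B_n^T)$ is symmetric, increasing, F{\o}lner and Besicovitch, and $|B_n^T+B_n^T|\le4^d|B_n^T|$. It is good if and only if $T$ is well-founded. Consequently no Borel, or even analytic, set of sequences separates the good sequences of this kind from the others.
\end{theorem}

We prove theorem \ref{general} in section \ref{erg}, theorem \ref{main} and its corollaries in section \ref{convex}, and theorem \ref{nonborel} in section \ref{trees}.

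\section{The ergodic theorem for general summing sequences}\label{erg}

We follow the usual scheme of a maximal inequality together with convergence on coboundaries. As in \cite{H1,DJ}, the second step amounts to showing that the boundary of $B_n$ carries a negligible share of the mass. Put $K_r=U_r\cap G$, and for $A\subseteq G$ let
$$\partial_rA=\{g\in G: g+K_r\text{ meets both }A\text{ and }G\setminus A\}.$$

\subsection{Fractional covers and the maximal inequality}

Our sets are neither symmetric nor nested, so the usual greedy selection of a subcover is not available. We use weighted covers instead. The finite part of the next lemma is a relative of the fact that the fractional domination number of a digraph is at most twice its independence number \cite{HLNT}.

\begin{lem}\label{cover}
Let $(A_n)$ be a summing sequence whose $0$-families have size at most $k$. Let $E\subseteq X$ be measurable and $n:E\to\N$ bounded and measurable. Then there is a measurable $w:X\to[0,1]$, vanishing off $E$, such that
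$$W(x)=\sum_{c\in G}w(cx)\,\ind_{c+A_{n(cx)}}(0)\qquad\text{satisfies}\qquad\ind_E\le W\le4k.$$
\end{lem}

\begin{proof}
First let $J\subset G$ be finite, and suppose each $c\in J$ is given a set $A(c)=c+A_{n(c)}$. By Brouwer's theorem there is $v\in[0,1]^J$ with
$$v(y)=\max\Big(0,\;1-\sum_{c\ne y}v(c)\ind_{A(c)}(y)\Big)\qquad(y\in J).$$
The function $V=\sum_cv(c)\ind_{A(c)}$ is then at least $1$ on $J$, and equals $1$ wherever $v>0$.

We claim that $V(z)\le2k$ for every $z\in G$. Let $I=\{c:v(c)>0,\ z\in A(c)\}$, so that $V(z)=\sum_{c\in I}v(c)$. For $c,c'\in I$ write $c\sim c'$ if $c\in A(c')$ or $c'\in A(c)$. Pairwise unrelated points are the centres of a $0$-family, so there are at most $k$ of them. The Motzkin--Straus form of Tur\'an's theorem \cite{MS} says that in this situation the first inequality below holds, the sum being over ordered pairs including the diagonal:
$$\frac{V(z)^2}{k}\le\sum_{c\sim c'}v(c)v(c')\le2\sum_{y\in I}v(y)V(y)=2V(z).$$
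The claim follows.

Now let $Q$ be a large cube in $G$. For $x\in X$ and $u\in G$ apply the above to $J=\{c\in u+Q:cx\in E\}$ and $n(c)=n(cx)$. This gives functions $v_{x,u}$, extended by zero, and $V_{x,u}$. There are finitely many such problems up to translation, and we fix one solution of each, so that $v_{gx,u}(c)=v_{x,u+g}(c+g)$. Put $w(x)=|Q|^{-1}\sum_uv_{x,u}(0)$. Then
$$W(x)=|Q|^{-1}\sum_uV_{x,u}(0).$$
If $x\in E$, at least $|Q|$ of the terms are at least $1$. In any case at most $|Q+A|$ terms are non-zero, where $A$ is the union of the finitely many $A_n$ in use. It remains to choose $Q$ with $|Q+A|\le2|Q|$.
\end{proof}

Since $\int\hat g\psi=\int\psi$ for $\psi\ge0$, for any finite sets $D_n$ and any $\phi\ge0$ we have
\begin{equation}\label{transport}
\int w(x)\,S_{D_{n(x)}}\phi(x)\,d\mu=\int\phi(x)\sum_{c\in G}w(cx)\ind_{c+D_{n(cx)}}(0)\,d\mu .
\end{equation}

The next result is due to Becker \cite{Be} and Hochman \cite{H1} in the symmetric increasing setting; see \cite{Al} for balls in metric spaces.

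\begin{prop}\label{maximal}
A summing sequence is Besicovitch if and only if it satisfies condition {\normalfont (iii)} of theorem \ref{main}.
\end{prop}

\begin{proof}
Suppose that $0$-families have size at most $k$, and let $\phi\ge0$. Let $E=\{\max_{n\le N}R_n\phi>\lambda\}$, and for $x\in E$ choose $n(x)\le N$ with $R_{n(x)}\phi(x)>\lambda$. By lemma \ref{cover} and (\ref{transport}),
$$\mu(E)\le\int W=\int w\,S_{B_{n(\cdot)}}1\le\frac1\lambda\int w\,S_{B_{n(\cdot)}}\phi=\frac1\lambda\int W\phi\le\frac{4k}{\lambda}\|\phi\|_1.$$
Letting $N\to\infty$ gives (iii).

Conversely, take a $0$-family of size $k$ with common point $y$. Let $G$ act on itself, with a fully supported probability measure $\mu$ giving mass $1/(k+1)$ to each centre. For $\phi=\ind_{\{y\}}/\mu(\{y\})$ we have $\sup_nR_n\phi\ge(k+1)/2$ at every centre, so (iii) gives $k\le2C$.
\end{proof}

\subsection{The non-singular F{\o}lner condition}

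In this subsection the $t$-families of $(B_n)$ have bounded size, and $r$ denotes an integer with $r\ge\max(t,1)$. The sequence $A_n=B_n+K_r$ is then Besicovitch. Indeed, given a $0$-family of these sets with common point $y$, each $c_j+B_{n_j}$ meets $y+K_r$, and those containing a given point form a $t$-family. Note also that $A_n\setminus B_n\subseteq\partial_rB_n\subseteq A_n$.

\begin{lem}\label{reduction}
The ergodic theorem holds along $(B_n)$ for any action such that, for all these $r$,
\begin{equation}\label{nsfc}
\frac{S_{\partial_rB_n}1}{S_{B_n+K_r}1}\to0\qquad\text{almost everywhere.}\tag{nsFC}
\end{equation}
\end{lem}

\begin{proof}
The hypothesis gives $S_{A_n}1/S_{B_n}1\to1$, so $\limsup|R_n\phi|\le\sup_nS_{A_n}|\phi|/S_{A_n}1$. By proposition \ref{maximal} applied to $(A_n)$, the functions $\phi$ with $R_n\phi\to\int\phi$ almost everywhere form a closed subspace of $L^1$. It contains the constants. It also contains $h-\hat sh$ for $h\in L^\infty$ and $s\in G$, because $|S_{B_n}(h-\hat sh)|\le\|h\|_\infty S_{\partial_rB_n}1$ when $r\ge|s|$. A bounded function annihilating all of these is invariant and has integral zero, so it vanishes. Hence the subspace is all of $L^1$.
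\end{proof}

We show next that a failure of (\ref{nsfc}) produces an equivariant family of measures on horoballs. Let $\Omega=2^G\setminus\{\emptyset,G\}$. This space is the increasing union of the compact open sets $\Omega_\rho=\{H:0\in\partial_\rho H\}$, $\rho\in\N$.

\begin{lem}\label{measures}
Suppose the ergodic theorem fails along $(B_n)$ for some action. Then there are a constant $M$ and a set $E\subseteq X$ of positive measure with the following property. For each $E'\subseteq E$ of positive measure there is a measurable family of measures $\nu_x$ on $\Omega$ such that, for all $x$ in an invariant conull set:
\begin{enumerate}[\normalfont (1)]
\item $\nu_{gx}(\mathcal A)=\nu_x(\mathcal A+g)$ for all $g\in G$ and all Borel $\mathcal A\subseteq\Omega$;
\item $\nu_x\{H:g\in H\}\le M$ for all $g\in G$;
\item $\nu_x(\Omega)$ equals a constant $\theta\in(0,\infty]$;
\item every $H$ in the support of $\nu_x$ is a horoball, with centres $c_m$ satisfying $c_mx\in E'$.
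\end{enumerate}
\end{lem}

\begin{proof}
By lemma \ref{reduction} there are $r$ and $\epsilon>0$ such that
$$E=\{x:\ S_{\partial_rB_n}1(x)>\epsilon\,S_{A_n}1(x)\text{ for infinitely many }n\}$$
has positive measure. For each $N$ choose $E_N\subseteq E'$ with $\mu(E_N)\ge\mu(E')/2$, and a bounded measurable function $n_N\ge N$ on $E_N$ such that this inequality holds at $x$ for $n=n_N(x)$. Lemma \ref{cover} applied to $(A_n)$ gives $w_N$ and $W_N$, with $W_N\le M$ for a constant $M$ independent of $N$ and $E'$. Define
$$\nu^N_x=\sum_{c\in G}w_N(cx)\,\delta_{c+B_{n_N(cx)}}.$$
These measures satisfy (1). As $B_n\subseteq A_n$ they satisfy (2), and so $\nu_x^N(\Omega_\rho)\le M|K_\rho|$. Using (\ref{transport}) twice,
\begin{equation}\label{lower}
\int\nu^N_x(\Omega_r)\,d\mu=\int w_N\,S_{\partial_rB_{n_N(\cdot)}}1\ge\epsilon\int w_N\,S_{A_{n_N(\cdot)}}1=\epsilon\int W_N\ge\frac{\epsilon\mu(E')}2 .
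\end{equation}

The compact open subsets of $\Omega$ form a countable ring. Pass to a subsequence along which, for each $\mathcal A$ in this ring, $x\mapsto\nu_x^N(\mathcal A)$ converges weak-$*$ in $L^\infty(\mu)$. Call the limit $\nu_x(\mathcal A)$. For almost every $x$ this is non-negative and finitely additive in $\mathcal A$. By compactness it is countably additive, and so it extends to a Borel measure.

Property (1) passes to the limit because composition with a non-singular automorphism is weak-$*$ continuous. Property (2) does so after intersecting with each $\Omega_\rho$. The function $\nu_x(\Omega)$ is invariant, and by (\ref{lower}) it is not almost everywhere zero, which gives (3).

Finally, for $\mathcal A$ in the ring, dominated convergence shows that $\nu_x(\mathcal A)=0$ almost everywhere on the set where $\nu^N_x(\mathcal A)=0$ for all large $N$. So for almost every $x$, each neighbourhood of a point in the support of $\nu_x$ contains sets $c+B_n$ with $cx\in E'$ and $n$ arbitrarily large. This is (4).
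\end{proof}

\begin{proof}[Proof of theorem \ref{general}(a)]
Suppose that there is no chain of length $L$, but that the ergodic theorem fails for some action.

We first show that $\theta\le LM$ for each family given by lemma \ref{measures}. Suppose not, and fix a typical $x$. We choose horoballs $H_L,H_{L-1},\dots,H_1$ in turn from the support of $\nu_x$. Assume $H_i$ has been chosen for $i>j$. By (2) and Fatou's lemma, the sets $H$ which contain all but finitely many centres of $H_i$ have measure at most $M$. So there is $H_j$ in the support which omits infinitely many centres of $H_i$, for every $i>j$. Pass to these subsequences of centres and continue. The result is a chain of length $L$, a contradiction.

We may therefore rescale each family to consist of probability measures. Put $E_1=E$. Given $E_j$, let $\nu^j$ be the family associated with $E'=E_j$. As $\nu_x^j(\Omega_\rho)\to1$ when $\rho\to\infty$, there are $\rho_j$ and a set $E_{j+1}\subseteq E_j$ of positive measure with
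$$\nu^j_x(\Omega_{\rho_j})>1-1/L\qquad(x\in E_{j+1}).$$
Do this for $j=1,\dots,L$ and fix $x$ typical for all the families.

Again we choose $H_L,\dots,H_1$ in turn, now with $H_j$ in the support of $\nu^j_x$ and with centres $c^j_m$ satisfying $c^j_mx\in E_j$. Assume $H_i$ has been chosen for $i>j$. Since $c^i_mx\in E_{j+1}$, property (1) gives
$$\nu^j_x\{H:c^i_m\in\partial_{\rho_j}H\}=\nu^j_{c^i_mx}(\Omega_{\rho_j})>1-1/L\qquad\text{for every }m.$$
Hence the sets $H$ with $c^i_m\in\partial_{\rho_j}H$ for infinitely many $m$ have measure at least $1-1/L$. There are fewer than $L$ values of $i$, so some $H_j$ in the support has this property for all of them. Pass to the corresponding subsequences and continue. Once more we obtain a chain of length $L$.
\end{proof}

\subsection{Necessity of the coarse Besicovitch property}\label{rankone}

We use the standard rank one, or $(C,F)$, construction; see \cite{Da}. Let $Q_0=\{0\}$, and for $j\ge1$ let $C_j$ and $Q_j$ be finite subsets of $G$ with $|C_j|\ge2$. Suppose that the translates $Q_{j-1}+c$, $c\in C_j$, are disjoint, and that $Q_{j-1}+C_j+K_j\subseteq Q_j$. Put $\Sigma_0=\{0\}$ and $\Sigma_j=C_1+\dots+C_j$.

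Embed $X_{j-1}$ in $X_j=Q_j\times\prod_{i>j}C_i$ by $(q,c_j,c_{j+1},\dots)\mapsto(q+c_j,c_{j+1},\dots)$, and let $X=\bigcup_jX_j$. On $X_j$ take the product of $|\Sigma_j|^{-1}$ times counting measure with the uniform measures on the $C_i$. These define a non-atomic $\sigma$-finite measure $\eta$ on $X$. An element $g$ acts by adding $g$ to the first coordinate, in any $X_j$ where the result lies in $Q_j$. This action is free and preserves $\eta$, and it is ergodic by the zero-one law. For $A\subseteq Q_j$ write $[A]_j=A\times\prod_{i>j}C_i$, so that $X_0=[\Sigma_j]_j$ and $\eta(X_0)=1$.

If $(B_n)$ is good then, passing to an equivalent probability measure, we find that for $f\in L^1(\eta)$
\begin{equation}\label{ratio}
\frac{\sum_{g\in B_n}f(gx)}{\sum_{g\in B_n}\ind_{X_0}(gx)}\to\int f\,d\eta\qquad\text{almost everywhere.}
\end{equation}

\begin{proof}[Proof of theorem \ref{general}(b)]
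Suppose $(B_n)$ is not coarsely Besicovitch. Given $Q_{j-1}$, take $t$ larger than its diameter, and a $t$-family with common point $0$ and size at least $2^jj|\Sigma_{j-1}|$. We may assume that all its indices are at least $j$, since the centres are distinct and those with smaller index lie in a fixed finite set. Let $C_j$ be the set of centres. Choose $Q_j$ large enough to contain also $\Sigma_{j-1}$, and $\Sigma_j+B_n$ for each index $n$ in the family.

The function $f_j=j|\Sigma_{j-1}|\ind_{[\Sigma_{j-1}]_j}$ has integral $j|\Sigma_{j-1}|/|C_j|\le2^{-j}$, so $f=\sum_jf_j$ is integrable. A point of $X_0$ has first coordinate $a+c$ in $X_j$, where $a\in\Sigma_{j-1}$ and $c\in C_j$. Let $n\ge j$ be the index belonging to $c$. Then $a+c+B_n$ contains $a$ and misses $\Sigma_{j-1}+c'$ for every other $c'\in C_j$. So for this $n$ the ratio in (\ref{ratio}) is at least $j$. The ratios are therefore unbounded on $X_0$.
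\end{proof}

\section{Convex summing sequences}\label{convex}

Let $(B_n)$ be convex and let $P_n$ be the convex hull of $B_n$, so that $B_n=P_n\cap G$. Let $r_n$ be the largest radius with $U_{r_n}\subseteq P_n$. Then $r_n\to\infty$ and $P_n+U_{r_n}\subseteq2P_n$. Until subsection \ref{apps} we assume that \emph{there is no $t$-family of size $k$}, for some fixed $t$ and $k$.

Kuratowski convergence makes the closed subsets of $\R^d$ a compact metrisable space. Given a horoball $H$, we pass to a subsequence of its centres so that $c_m+P_{n_m}$ converges to a closed convex set $P$, which we call the \emph{body} of $H$. We have
$$G\cap\operatorname{int}P\subseteq H\subseteq P.$$
When we translate a horoball we translate its centres and body with it.

\subsection{The geometry of horoballs}

\begin{lem}\label{obstruction}
There are no proper horoballs $H_1,\dots,H_k$ with a common point whose centres satisfy $\dist(c^i_m,H_j)>t$ for all $j<i$ and all $m$.
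\end{lem}

\begin{proof}
The centres of a proper horoball tend to infinity, since the $B_n$ exhaust $G$. Choose one of the sets approximating $H_k$, then one approximating $H_{k-1}$, and so on. Take the set for $H_j$ so far along its sequence that it contains the common point, it agrees with $H_j$ within distance $t$ of the centres already chosen, and its own centre is further than $t$ from the sets already chosen. We obtain a $t$-family of size $k$.
\end{proof}

\begin{lem}\label{transverse}
Let $H$ be a proper horoball whose body $P$ is invariant under a linear subspace $V$. Then its centres satisfy $\dist(c_m,V)\to\infty$.
\end{lem}

\begin{proof}
Suppose not. After translating and passing to a subsequence, we may assume that $0\in H$, that $g_m=-c_m$ lies in $B_{n_m}$, and that $\dist(g_m,V)\le b$ for some $b$. In particular $V\subseteq P$. Let $\delta_m(y)=\dist(y,\R^d\setminus P_{n_m})$, which is concave on $P_{n_m}$. As $H$ is proper we may also assume $\delta_m(g_m)\le b$.

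Fix $\rho>b+2\sqrt d$. Since $\delta_m(0)\to\infty$, for large $m$ there is $\lambda_m\in(0,1)$ with $\delta_m(\lambda_mg_m)=\rho$. Concavity gives $\rho\ge(1-\lambda_m)\delta_m(0)$, so $\lambda_m\to1$. A supporting hyperplane at the boundary point nearest to $\lambda_mg_m$ gives a unit vector $u_m$ with
\begin{equation}\label{support}
\langle u_m,y-\lambda_mg_m\rangle\le\rho\qquad(y\in P_{n_m}).
\end{equation}
Pass to a subsequence along which $u_m\to u=u(\rho)$. Replacing $y$ by $\lambda_my$ in (\ref{support}) gives $\langle u_m,y-g_m\rangle\le\rho/\lambda_m$. So $\langle u,\cdot\rangle\le\rho$ on $P$, and therefore $u\perp V$.

Let $q_m$ be a lattice point within $\sqrt d$ of $\lambda_mg_m-\frac\rho2u$. Then $|q_m-\lambda_mg_m|<\rho$, so $q_m\in B_{n_m}$. A subsequence of $B_{n_m}-q_m$ converges to a horoball $H(\rho)$ containing $0$. By (\ref{support}),
$$H(\rho)\subseteq\{y:\langle u(\rho),y\rangle\le2\rho\},$$
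and its centres $-q_m$ lie within $b+\sqrt d$ of $V+\frac\rho2u(\rho)$.

By compactness of the sphere we can choose $\rho_1<\dots<\rho_k$ such that, for $j<i$, we have $\langle u(\rho_i),u(\rho_j)\rangle\ge\frac12$ and $\rho_i/4-b-\sqrt d>2\rho_j+t$. The centres of $H(\rho_i)$ are then further than $t$ from $H(\rho_j)$, contrary to lemma \ref{obstruction}.
\end{proof}

A subset of $G$ is \emph{thick} if it contains a translate of every finite set. If finitely many sets have thick intersection, then they still do after each is translated separately. The next lemma is the key geometric fact.

\begin{lem}\label{thick}
For every $\ell$ there is $N$ such that among any $N$ horoballs, not necessarily distinct, there are $\ell$ with thick intersection. In particular every horoball is thick.
\end{lem}

\begin{proof}
By induction on $a$ we find a number $N_a$ which works for horoballs whose bodies are invariant under a common subspace $V$ of codimension $a$. The case $a=d$ is the lemma. If $a=0$ all the horoballs equal $G$, and we take $N_0=\ell$.

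Let $a\ge1$. If $\ell$ of the horoballs equal $G$ we are done. So consider a long list of proper ones, translated so that each contains $0$. Pass to subsequences so that for each $j<i$, either $\dist(c^i_m,H_j)>t$ for all $m$, or $\dist(c^i_m,H_j)\le t$ for all $m$. By lemma \ref{obstruction} there are no $k$ indices all of whose pairs are of the first kind. So if $N_a$ is large enough, Ramsey's theorem gives $N_{a-1}+1$ indices all of whose pairs are of the second kind. Let $i$ be the largest of these, let $J$ be the set of the others, and write $c_m=c^i_m$.

Let $\pi$ be the orthogonal projection onto $V^\perp$. By lemma \ref{transverse}, $|\pi c_m|\to\infty$. Pass to a subsequence along which $\pi c_m/|\pi c_m|\to v$ and, for each $j\in J$,
$$H_j-c_m\to H_j^*,\qquad P^j-c_m\to P^{j*},$$
where $P^j$ is the body of $H_j$. The set $H_j^*$ is non-empty because $\dist(c_m,H_j)\le t$. By a diagonal argument it is a horoball with body $P^{j*}$.

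This body is invariant under $V$, and we claim it is also invariant under $\R v$. Take $p_m\in P^j$ within $t$ of $c_m$. Since $V\subseteq P^j$, the set $P^j$ contains the segments $[0,\pi p_m]$, and hence the ray in direction $v$. So $P^j+sv\subseteq P^j$ for $s\ge0$, and the same holds for $P^{j*}$. Also $P^j$ contains the segments from $p_m$ to $p_m-\pi p_m$, so $P^{j*}$ contains a ray in direction $-v$. This proves the claim.

By induction, applied to $V+\R v$, some $\ell$ of the $H_j^*$ have thick intersection. If a finite set $F$ lies in this intersection, then for large $m$ the set $F+c_m$ lies in each of the corresponding $H_j$. So these also have thick intersection.
\end{proof}

Let $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. For each unit vector $u$ there is $e\in\mathcal E$ with $\langle u,e\rangle\ge1/\sqrt d$.

\begin{prop}\label{chains}
The chains of a convex, coarsely Besicovitch summing sequence have bounded length.
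\end{prop}

\begin{proof}
Let $H_1,\dots,H_L$ be a chain, and let $b$ bound all the distances in its definition. Fix $j<i$, and take $z_m\in G\setminus H_j$ within $b$ of $c^i_m$. Since $z_m$ is not interior to the body of $H_j$, there is a unit vector $u_m$ with $\langle u_m,y-z_m\rangle\le0$ for all $y\in H_j$. After passing to a subsequence there is $e_{ji}\in\mathcal E$ with $\langle u_m,e_{ji}\rangle\ge1/\sqrt d$ for all $m$. Thus
$$\dist(c^i_m+se_{ji},H_j)\ge s/\sqrt d-b\qquad(s\ge0).$$
Suppose $L$ exceeds a constant depending only on the summing sequence. By Ramsey's theorem and then lemma \ref{thick}, there are $k$ of the horoballs which have thick intersection and for which all the $e_{ji}$ equal the same $e$. Renumber them $H_1,\dots,H_k$, keeping their order, and take an integer $s>\sqrt d\,(t+b)$. The horoballs $H_j+jse$ have a common point, and they contradict lemma \ref{obstruction}.
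\end{proof}

\subsection{From the coarse to the exact Besicovitch property}

\begin{lem}\label{balanced}
For all large $n$ we have $P_n-P_n\subseteq4k\,(P_n\cup-P_n)$.
\end{lem}

\begin{proof}
Write $P=P_n$ and suppose $r_n>t+2\sqrt d$. Assume that $4kz=p'-p$ with $p,p'\in P$, but that $\pm z\notin P$. The points $y_a=p/2+2az$, $1\le a\le k$, lie in $\frac12P$. Their non-zero differences lie outside $2P$, and so at distance more than $r_n$ from $P$. Choose lattice points $q_a$ within $\sqrt d$ of $y_a$. These lie in $B_n$, and the sets $B_n-q_a$ form a $t$-family of size $k$, a contradiction.
\end{proof}

\begin{prop}\label{exact}
A convex, coarsely Besicovitch summing sequence is Besicovitch.
\end{prop}

\begin{proof}
Suppose there are arbitrarily large $0$-families. As in subsection \ref{rankone}, we may take them to have common point $0$ and all indices arbitrarily large. In such a family, say that $i$ is \emph{close to} $j$ if $c_i-c_j\in2P_{n_j}$. Otherwise $\dist(c_i,c_j+B_{n_j})>r_{n_j}$.

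We first bound the size of a family, with large indices, in which every member is close to every other. We use the following volume estimate. A finite set $Y\subset\R^d$ with convex hull $\Pi$ can be split into a number of parts depending only on $\delta$ and $d$, so that differences within each part lie in $\delta(\Pi-\Pi)$. This holds because $\Pi-\Pi$ is the unit ball of a norm on its span.

Let $Y$ be the set of centres. Then $\Pi-c_j\subseteq2P_{n_j}$ for every $j$. Let $Y'$ be a largest part for $\delta=1/8k$, and let $\Pi'$ be its convex hull. By lemma \ref{balanced},
$$Y'-Y'\subseteq\tfrac1{4k}(P_{n_j}-P_{n_j})\subseteq P_{n_j}\cup-P_{n_j}.$$
If $c_a,c_j\in Y'$ are distinct then $c_a-c_j\notin P_{n_j}$, and so $c_j-c_a\in P_{n_j}$. It follows that for each $c_j\in Y'$
$$\Pi'-\Pi'=(\Pi'-c_j)+(c_j-\Pi')\subseteq3P_{n_j}.$$
So no two distinct points of $Y'$ differ by an element of $\frac13(\Pi'-\Pi')$. The volume estimate now bounds $|Y'|$, and hence $|Y|$.

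By Ramsey's theorem, reversing the order if necessary, for all $L$ and $m$ there is therefore a $0$-family $c^j_m+B_{n^j_m}$, $1\le j\le L$, with common point $0$ and indices at least $m$, in which $j$ is not close to $i$ whenever $j<i$. Fix a large $L$. Pass to a subsequence in $m$ along which the $j$th set converges to a horoball $H_j$, for each $j$. For $j<i$ a hyperplane separates $c^i_m$ from $c^j_m+P_{n^j_m}$. So along a further subsequence there are $e_{ji}\in\mathcal E$ with
$$\dist(c^i_m+se_{ji},\,c^j_m+B_{n^j_m})\ge s/\sqrt d\qquad(s\ge0).$$
As in proposition \ref{chains} we may assume that $H_1,\dots,H_k$ have thick intersection and that their $e_{ji}$ all equal $e$.

Take an integer $s>t\sqrt d$ and translate the $j$th set by $jse$, for $1\le j\le k$. When $m$ is large the translated sets have a common point. For $j<i$, the $i$th centre is further than $t$ from the $j$th set, and the $j$th centre is further than $r_{n^i_m}-ks$ from the $i$th set. So for large $m$ they form a $t$-family of size $k$, a contradiction.
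\end{proof}

\subsection{The main theorem and its applications}\label{apps}

\begin{proof}[Proof of theorem \ref{main}]
Conditions (ii) and (iii) are equivalent by proposition \ref{maximal}. Proposition \ref{chains} and theorem \ref{general}(a) show that (ii) implies (i). Theorem \ref{general}(b) and proposition \ref{exact} give the converse.
\end{proof}

\begin{proof}[Proof of corollary \ref{examples}]
We write a $0$-family with common point $0$ as $B_{n_j}-q_j$. Thus $q_j\in B_{n_j}$, and $q_j-q_i\notin B_{n_j}$ for $i\ne j$.

(a) This is a classical argument going back to Besicovitch and Morse. In a large family there are $i\ne j$ with $0<|q_i|\le|q_j|$ and with the unit vectors along $q_i$ and $q_j$ within $1/\Lambda$ of each other. Put $\theta=|q_i|/|q_j|$. Then $|q_j-q_i/\theta|\le r_{n_j}$, so
$$q_j-q_i=(1-\theta)q_j+\theta(q_j-q_i/\theta)\in P_{n_j},$$
a contradiction.

(b) If none of $k$ rectangles lies in the double of another, then taking $q_j$ to be the corner $(s_l(n_j))_l$ gives a $0$-family of size $k$. Conversely, suppose the condition holds for $k$, and consider a $0$-family of size at least $12^dk$. Classify $j$ by recording two things for each $l$: the residue of $\lfloor\log_{3/2}s_l(n_j)\rfloor$ modulo $3$, and which of four consecutive intervals of length $\frac12$ covering $[-1,1]$ contains $q_{j,l}/s_l(n_j)$. Some class contains $i\ne j$ with $s_l(n_i)\le2s_l(n_j)$ for all $l$. The first datum improves this to $s_l(n_i)\le\frac32s_l(n_j)$. The second then gives $|q_{j,l}-q_{i,l}|\le s_l(n_j)$ for all $l$, a contradiction.

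(c) Aimar and Forzani \cite{AF} proved that the sets $\{y\in\R^d:\sum_l|y_l/r^{a_l}|^p<1\}$, $r>0$, satisfy the Besicovitch covering lemma when $p\ge\max_l a_l/\min_l a_l$. No proper subfamily of a $0$-family covers its centres, so in this range $(B_n)$ is Besicovitch. Otherwise we may assume $pa_1<a_2$. Let $q_n=(\lceil n^{a_2}\rceil-1)e_2\in B_n$. For fixed $z$, the relation $q_n+z\in B_n$ forces $|z_1|^p=O(n^{pa_1-a_2})$, and so $z_1=0$ for large $n$. A limit of $B_n-q_n$ is thus a horoball contained in a hyperplane. By lemma \ref{thick} the sequence is not coarsely Besicovitch, and hence not good.
\end{proof}

\begin{proof}[Proof of corollary \ref{cd}]
We argue as Mortiss \cite{Mo} does for $d=1$. Replacing $\mu$ by an equivalent probability measure $\phi\,d\mu$ replaces $S_{B_n}1$ by $S_{B_n}\phi/\phi$. By theorem \ref{main} the ratio of the new sum to the old tends to $1/\phi$, which is positive and finite almost everywhere.
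\end{proof}

\section{Summing sequences which are not convex}\label{trees}

We now prove theorem \ref{nonborel}. A tree is a set of finite words over $\N$ which is closed under taking initial segments. It is well-founded if it has no infinite branch. The well-founded trees form a non-analytic subset of the Polish space of trees \cite[Section 27.A]{Ke}, so the last assertion of the theorem follows from the others.

\subsubsection*{The construction}

List all finite words as $\sigma_1,\sigma_2,\dots$, each after its proper initial segments. Let $F_n$ be the set of sums of distinct numbers $10^l$, where $\sigma_l$ is a proper initial segment of $\sigma_n$; we include the empty sum $0$. Put
$$D_n=10^n+1+F_n-F_n,\qquad I_n=[-2\cdot10^n,\,2\cdot10^n]\cap\Z.$$
The set $D_n$ consists of at most $3^n$ odd numbers, all within $10^n/9$ of $10^n+1$. Given a tree $T$, let $J_n=I_n\setminus(D_n\cup-D_n)$ if $\sigma_n\in T$, and let $J_n=I_n$ otherwise. Define $B_n=B_n^T=J_n^d$.

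This depends continuously on $T$. The sequence is symmetric and F{\o}lner, and it is increasing and exhausts $G$ because $I_n\subseteq J_{n+1}$. Since $J_n$ contains every even number in $I_n$, we have $|B_n+B_n|\le4^d|B_n|$. For the same reason, if $q_i\in B_{n_i}$ and $q_j\in B_{n_j}$ have the same sign and parity in each coordinate, and $n_i\le n_j$, then $q_j-q_i\in B_{n_j}$. So $0$-families have size at most $4^d$.

\subsubsection*{Trees with an infinite branch}

Let $\sigma_{l_1},\sigma_{l_2},\dots$ be the successive words of a branch, starting from the empty word, and put $\gamma_j=10^{l_j}$. Apply the construction of subsection \ref{rankone} with $C_j=\{0,\gamma_je_1\}$ and $Q_j=[-4\gamma_j,4\gamma_j]^d\cap G$. Then $\Sigma_{j-1}=F_{l_j}e_1$. Let $f$ be the indicator function of the image of $X_0$ under $e_1$. This image is $[\Sigma_j+e_1]_j$ for every $j\ge1$, and $\int f\,d\eta=1$.

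Almost every point of $X_0$ has $C_j$-coordinate $0$ for infinitely many $j$. For such $j$ its first coordinate $a$ in $X_j$ lies in $\Sigma_{j-1}$. The set $a+B_{l_j}\subseteq Q_j$ contains all of $\Sigma_j$. It contains exactly half of $\Sigma_j+e_1$, because $\gamma_je_1+\Sigma_{j-1}+e_1-a\subseteq D_{l_j}e_1$. So the ratio in (\ref{ratio}) equals $\frac12$ infinitely often, and $(B_n)$ is not good.

\subsubsection*{Well-founded trees}

We claim that each non-empty limit of translates of $J_{n_m}$, with $n_m\to\infty$, is a half-line or is cofinite. The two endpoints of $I_n$ and the two sets $\pm D_n$ move apart as $n\to\infty$. So it is enough to show that any limit of translates of $F_{n_m}-F_{n_m}$, with the $\sigma_{n_m}$ distinct words of $T$, is finite.

As $T$ is well-founded, there is a word $\tau$ which is extended by infinitely many $\sigma_{n_m}$, while no one-letter extension of $\tau$ has this property. Along a subsequence, $\sigma_{n_m}$ then extends $\sigma_{l_m}$, where the $\sigma_{l_m}$ are distinct one-letter extensions of $\tau$. Hence $F_{n_m}-F_{n_m}\subseteq\Delta+10^{l_m}\Z$ for a fixed finite set $\Delta$, and $l_m\to\infty$. The limit has at most $|\Delta|$ points, which proves the claim.

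Every horoball is therefore a product of $d$ sets, each a half-line or cofinite. Suppose the ergodic theorem fails for some action, and take $E$, $E'$ and $\nu_x$ as in lemma \ref{measures}. Each horoball contains a translate of one of the $2^d$ orthants, so property (2) and Fatou's lemma give $\theta\le2^dM$. By ergodicity there is a coordinate $l$ such that, for almost every $x$, the horoballs whose $l$th factor is not $\Z$ have positive $\nu_x$-measure.

For such a horoball, $\partial_1$ of the $l$th factor is finite and non-empty. Let $p(H)$ be its least element, and let $\kappa(x)$ be the least integer $y$ which maximises $\nu_x\{H:p(H)=y\}$. By property (1),
$$\kappa(gx)=\kappa(x)-g_l.$$
Choose $E''\subseteq E'$ of positive measure on which $\kappa$ is constant. If a horoball has centres with $c_mx\in E''$, then the $l$th coordinate of $c_m$ is constant, and so its $l$th factor is $\Z$.

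Repeating the argument with $E''$ in place of $E'$ therefore produces a different coordinate, and so on. This can happen at most $d$ times, whereas lemma \ref{measures} lets us continue indefinitely. The contradiction shows that $(B_n)$ is good, and completes the proof of theorem \ref{nonborel}.

\section{Further Questions}

Theorem \ref{nonborel} limits what can be said about arbitrary summing sequences, but it leaves room for a dynamical characterisation. By lemma \ref{reduction}, a coarsely Besicovitch sequence is good if (\ref{nsfc}) holds for every action. We do not know whether every good sequence satisfies (\ref{nsfc}). For convex sequences it does, since our proof of theorem \ref{general}(a) uses the failure of the ergodic theorem only through the failure of (\ref{nsfc}).

Our arguments rely on compactness and give no estimates. It would be of interest to bound the number of upcrossings of $R_n\phi$ along a convex sequence in terms of $d$ and the Besicovitch constant. One may also ask which sets should take the place of convex sets in other groups. In particular, does the Besicovitch property alone imply the ergodic theorem for the balls of a homogeneous distance on a nilpotent group? The case treated in \cite{Ja} is consistent with this.

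\end{document}
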